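\documentclass{article}

\newtheorem{thm}{\textbf{Theorem}}[section]
\newtheorem{lemma}[thm]{\textbf{Lemma}}
\newtheorem{prop}[thm]{\textbf{Proposition}}

\usepackage{amssymb,amsmath}

\begin{document}
\title{A uniqueness theorem for frozen planets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for each interpolation between instantaneous and mean interaction the Helium atom has exactly one frozen planet orbit of given period with one collision per period. No symmetry is assumed. The orbit is symmetric and nondegenerate, and for instantaneous interaction it is linearly stable in three dimensional space.
\end{abstract}

\section{Introduction}

The classical Helium atom is not integrable, and its semiclassical description rests on periodic orbits and their stability. One of the most prominent of these is the frozen planet orbit, found numerically by Richter, Wintgen and Tanner \cite{rw,wrt}, see also \cite{trr}. The two electrons move on one ray emanating from the nucleus. The inner one bounces on the nucleus, and the outer one hardly moves. The same computations indicate that the orbit is stable.
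\\ \\
The mathematical study of this orbit began with Frauenfelder, who let the electrons interact through their mean positions and proved that this model has a unique simple periodic orbit \cite{f1}. In \cite{f2} he joined the mean interaction to the instantaneous one by a linear homotopy and proved that the \emph{symmetric} frozen planet orbits of the homotopy form a compact space. From this Cieliebak, Frauenfelder and Volkov deduced that symmetric orbits exist for the instantaneous interaction \cite{cfv1}. They also showed that their algebraic count is one and that the orbit for the mean interaction is nondegenerate \cite{cfv2}. Zhao recovered existence and the count by shooting \cite{zhao}. Baranzini, Canneori and Terracini obtained symmetric orbits by a mountain pass argument for a class of potentials which covers every nuclear charge $Z>1$ \cite{bct1}, and went on to atoms with more electrons \cite{bct2}.
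\\ \\
These results leave the actual number of orbits undetermined. Whether there are nonsymmetric orbits, and whether compactness holds without symmetry, is asked in \cite{f2}, and the second question is raised again in the introduction of \cite{cfv2}. In this paper we settle all three points for simple orbits, meaning those with one collision per period.
\\ \\
We normalize the period to be two and put the collision at $t=\pm1$. For a charge $Z>1$ and a parameter $r\in[0,1]$ we look for
$$q_1\in C^2\big([-1,1],(0,\infty)\big),\qquad q_2\in C^0\big([-1,1]\big)\cap C^2\big((-1,1)\big)$$
such that
\begin{equation}\label{modul}
\left\{\begin{array}{ll}
\ddot q_1=-\frac{Z}{q_1^2}+\frac{r}{(\overline q_1-\overline q_2)^2}+\frac{1-r}{(q_1-q_2)^2}, & t\in(-1,1),\\[1ex]
\ddot q_2=-\frac{Z}{q_2^2}-\frac{r}{(\overline q_1-\overline q_2)^2}-\frac{1-r}{(q_1-q_2)^2}, & t\in(-1,1),\\[1ex]
0<q_2<q_1, & t\in(-1,1),\\[1ex]
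q_2(\pm1)=0,\quad q_1(-1)=q_1(1),\quad \dot q_1(-1)=\dot q_1(1).
\end{array}\right.
\end{equation}
A bar denotes the mean value, $q_1$ is the outer electron and $q_2$ the inner one. Helium has $Z=2$, and the physical interaction is $r=0$. A solution $q=(q_1,q_2)$ is \emph{symmetric} if $q(-t)=q(t)$. For $Z=2$ the symmetric solutions, restricted to $[0,1]$, make up the moduli space of \cite{f2}. The main theorem of that paper says that on this space $q_1$ and $1/(q_1-q_2)$ are bounded by some constant $\kappa$.
\\ \\
The second variation of the Lagrangian action at a solution is the quadratic form
\begin{equation}\label{hess}
\int_{-1}^1\bigg(\dot\xi^2+\dot\eta^2+\frac{2Z\xi^2}{q_1^3}+\frac{2Z\eta^2}{q_2^3}
-\frac{2r(\overline\xi-\overline\eta)^2}{(\overline q_1-\overline q_2)^3}
-\frac{2(1-r)(\xi-\eta)^2}{(q_1-q_2)^3}\bigg)dt
\end{equation}
on the space of $(\xi,\eta)\in H^1([-1,1],\mathbb R^2)$ with $\xi(-1)=\xi(1)$ and $\eta(\pm1)=0$. The last condition removes the time shift. Nondegeneracy and Morse index refer to this form. Our main result is the following.

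\begin{thm}\label{main}
Let $Z>1$ and $r\in[0,1]$.
\begin{itemize}
\item[(i)] Every solution of (\ref{modul}) is symmetric.
\item[(ii)] If $Z=2$ or $r=0$, then (\ref{modul}) has exactly one solution. It is nondegenerate and has Morse index one.
\item[(iii)] For $Z=2$ the solution depends continuously on $r$, so that the moduli space of all $(q_1,q_2,r)$ is a compact interval. On it we have
$$q_2<\tfrac32<q_1-q_2,\qquad 2.86<q_1<5,\qquad \max q_1-\min q_1<\tfrac18.$$
\end{itemize}
\end{thm}
In particular the theorem of \cite{f2} holds with $\kappa=5$ and without the symmetry assumption, and the Helium orbits of \cite{cfv1}, \cite{zhao} and \cite{bct1} coincide up to scaling and time shift. The negative direction of (\ref{hess}) is a translation of the outer electron. It is absent from the functional for the inner electron alone, from which the index zero in \cite{cfv2} is obtained.
\\ \\
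The proof rests on one observation. The distance $d=q_1-q_2$ accelerates at least as fast as the distance of two electrons without a nucleus. On every time interval on which $d$ is monotone this gives a Hardy type inequality, whose constant is just good enough to absorb the repulsion in the equation for the difference of two solutions. We apply this first to a solution and its time reverse, and then to two symmetric solutions.
\\ \\
The same estimates decide linear stability. For $Z=2$ and $r=0$ our orbit is a periodic orbit of the spatial problem
\begin{equation}\label{space}
\ddot{\mathbf q}_i=-\frac{2\mathbf q_i}{|\mathbf q_i|^3}+\frac{\mathbf q_i-\mathbf q_j}{|\mathbf q_i-\mathbf q_j|^3},\qquad \mathbf q_i\in\mathbb R^3,\quad\{i,j\}=\{1,2\},
\end{equation}
with binary collisions regularized as usual \cite{ss}. Of its twelve Floquet multipliers six are trivially equal to one. They belong to time shift, energy, the two rotations which move the ray, and the two corresponding components of angular momentum.

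\begin{thm}\label{stable}
The frozen planet orbit of Helium is linearly stable in space. More precisely, after the trivial multipliers are removed, its monodromy is conjugate to a direct sum of three rotations of the plane by angles in $(0,\pi)$.
\end{thm}
To our knowledge this was so far known only numerically. In Appendix~\ref{several} we deduce that there are infinitely many periodic orbits on the ray with several collisions per minimal period, so that the restriction to simple orbits is needed for uniqueness. We do not address nonlinear stability, compactness for orbits with several collisions, or uniqueness when both $Z\neq2$ and $r\neq0$.

\section{Proof of the main result}

We abbreviate
$$d=q_1-q_2,\qquad \Delta=\overline q_1-\overline q_2,\qquad \mu=1-r,\qquad g=\frac r{\Delta^2}.$$
If $g\ge0$ is regarded as a parameter, the equations become the ODE
\begin{equation}\label{ode}
\ddot q_1=-\frac Z{q_1^2}+f,\qquad \ddot q_2=-\frac Z{q_2^2}-f,\qquad f=g+\frac\mu{d^2}
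\end{equation}
on the region $0<q_2<q_1$. The Kepler energy $h=\frac12\dot q_2^2-Z/q_2$ of the inner electron satisfies $\dot h=-f\dot q_2$, and
\begin{equation}\label{energy}
E=\frac12\dot q_1^2-\frac Z{q_1}+h+\frac\mu d-gd
\end{equation}
is constant. The function $q_2$ is strictly concave. The function $d$ is strictly convex, since
\begin{equation}\label{convex}
\ddot d=\frac Z{q_2^2}-\frac Z{q_1^2}+2f>\frac{2\mu}{d^2}.
\end{equation}

We first record what we need about collisions, using a form of the Levi-Civita regularization. Suppose that $q_2\to0$ as $t$ tends to a finite time $T$ from one side, while $d$ stays away from zero. Then $f$ and $\ddot q_1$ are bounded and $q_2$ is monotone near $T$. Hence $(t,q_1,\dot q_1,h)$ has a limit $(T,X,P,H)$ with $X>0$, which we call the \emph{collision data}. Let $z=\pm\sqrt{q_2}$ have the sign of $t-T$. With $z$ as independent variable (\ref{ode}) reads
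\begin{equation}\label{reg}
\frac{dt}{dz}=w,\qquad \frac{dq_1}{dz}=\dot q_1w,\qquad \frac{d\dot q_1}{dz}=\Big(f-\frac Z{q_1^2}\Big)w,\qquad \frac{dh}{dz}=-2zf,
\end{equation}
where
$$w=\frac{\sqrt2\,z^2}{\sqrt{Z+hz^2}},\qquad f=g+\frac\mu{(q_1-z^2)^2}.$$
This system is analytic at $z=0$ and continues the solution through the collision.

\begin{lemma}\label{coll}
For given $g$ and $\mu$ the collision data determine the solution. Near $T$ the function $q_2$ is comparable to $|t-T|^{2/3}$, and $\dot q_2=O(|t-T|^{-1/3})$. Nearby solutions collide as well, and their collision data depend analytically on the initial conditions and on $(g,\mu)$.

Let $q^\varepsilon$ be a smooth family of solutions through $q$, in which $g$ may vary. Let a prime denote $\partial_\varepsilon|_{\varepsilon=0}$ and put $J=q'$. Then $\hat J=(\hat\xi,\hat\eta):=J+T'\dot q$ satisfies, as $t\to T$,
\begin{equation}\label{asym}
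\hat\xi\to X',\qquad \dot{\hat\xi}\to P',\qquad \hat\eta=O\big(|t-T|^{2/3}\big),\qquad \dot{\hat\eta}=O\big(|t-T|^{-1/3}\big).
\end{equation}
\end{lemma}
\textbf{Proof: } The collision data are initial values for (\ref{reg}), so they determine the solution. The solution crosses each small level of $q_2$ transversally, and from there on we may use (\ref{reg}). This gives the statement on nearby solutions.

By (\ref{reg}) the difference $t-T$ is $z^3$ times a positive analytic function. So $s=(t-T)^{1/3}$ is an analytic coordinate in place of $z$, and
$$q_1,\qquad \dot q_1,\qquad s^{-2}q_2>0,\qquad s\dot q_2$$
are analytic functions of $(s,X,P,H,g,\mu)$ near $s=0$. This gives the behavior of $q_2$. It also gives (\ref{asym}), because $\hat J$ is the derivative of the family at fixed $s$. \hfill $\square$
\\ \\
Next comes the Hardy type inequality. Its proof is the classical completion of the square from Jacobi's theory of the second variation.

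\begin{lemma}\label{hardy}
Let $\mu\geq0$ and let $d\in C^0([0,L])\cap C^2([0,L))$ be positive with $\dot d(0)\ge0$ and $\ddot d\ge2\mu/d^2$. Then every $u\in H^1([0,L])$ with $u(0)=0$ satisfies
$$\int_0^L\frac{4\mu}{d^3}\,u^2\,dt\le\int_0^L\dot u^2\,dt.$$
\end{lemma}
\textbf{Proof: } We may assume $\mu>0$. Let $e$ solve $\ddot e=2\mu/e^2$ with $e(0)=d(0)$ and $\dot e(0)=0$. Both $\dot d$ and $\dot e$ are positive for $t>0$. Multiplying by them and integrating we find
$$\dot d\ge v(d),\qquad \dot e=v(e),\qquad v(x):=\sqrt{4\mu\big(1/d(0)-1/x\big)}.$$
Hence $\int_{d(0)}^{d(t)}dx/v\ge t=\int_{d(0)}^{e(t)}dx/v$, so that $d\ge e$. Since $\dddot e=-4\mu\dot e/e^3$, the function $\psi=\ddot e/\dot e>0$ satisfies $\dot\psi+\psi^2=-4\mu/e^3$ on $(0,L]$. If $u$ vanishes near $0$, integration by parts gives
$$0\le\int_0^L(\dot u-\psi u)^2dt=\int_0^L\Big(\dot u^2-\frac{4\mu}{e^3}u^2\Big)dt-\psi(L)u(L)^2.$$
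This proves the inequality for such $u$, and the general case follows by density. \hfill $\square$
\\ \\
Now let $q$ and $\tilde q$ be two solutions of (\ref{modul}) for the same $Z$ and $r$. With
$$\Lambda(x,y)=\frac1{x^2y}+\frac1{xy^2}$$
we have $y^{-2}-x^{-2}=\Lambda(x,y)(x-y)$. We put
$$a=Z\Lambda(q_1,\tilde q_1),\qquad b=Z\Lambda(q_2,\tilde q_2),\qquad k=\mu\Lambda(d,\tilde d),\qquad c=r\Lambda(\Delta,\tilde\Delta).$$
For a pair $(\xi,\eta)$ we always write $\delta=\xi-\eta$. The difference $(\xi,\eta)=q-\tilde q$ solves
\begin{equation}\label{lin}
\ddot\xi=a\xi-k\delta-c\overline\delta,\qquad \ddot\eta=b\eta+k\delta+c\overline\delta.
\end{equation}
For $\tilde q=q$ this system is the linearization of (\ref{modul}). The coefficients satisfy
\begin{equation}\label{coeff}
0<a<b,\qquad 0\le 2k\le\frac12\Big(\frac{4\mu}{d^3}+\frac{4\mu}{\tilde d^3}\Big).
\end{equation}

\begin{prop}\label{sym}
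Every solution of (\ref{modul}) is symmetric.
\end{prop}
\textbf{Proof: } We compare $q$ with $\tilde q(t)=q(-t)$. The two have the same mean values. Thus they solve (\ref{ode}) with the same $g$, and $\overline\delta=0$ in (\ref{lin}). The functions $\xi$ and $\eta$ vanish at $t=-1$ and at $t=0$.

By (\ref{energy}) and the boundary conditions, $h$ has the same limit at both ends of $(-1,1)$. So if $q$ has the collision data $(-1,X,P,H)$, then $\tilde q$ has the collision data $(-1,X,-P,H)$. If $P=0$, Lemma~\ref{coll} gives $q=\tilde q$.

Suppose that $P\ne0$. After exchanging $q$ and $\tilde q$ if necessary we have $\dot\xi(-1)=2P>0$. For $\mu=0$ this is incompatible with $\ddot\xi=a\xi$ and $\xi(-1)=\xi(0)=0$. For $\mu>0$ we reach a contradiction in three steps.
\\ \\
\textbf{Step\,1: } The functions $\xi$ and $\eta$ are positive immediately after $t=-1$.
\\ \\
For $\xi$ this is clear. Regard both solutions as functions of small $z>0$. Since $P>0$ we have $q_1(z)>X>\tilde q_1(z)$, and therefore $f(z)<\tilde f(z)$. From (\ref{reg}) we get in turn $h(z)>\tilde h(z)$, $w(z)<\tilde w(z)$ and $t(z)<\tilde t(z)$. So $q_2$ reaches each small height earlier than $\tilde q_2$, which means $\eta>0$.
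\\ \\
\textbf{Step\,2: } There are $-1\le t_1<t_2<0$ with $\delta(t_1)=\delta(t_2)=0$ such that $\delta<0<\eta$ on $(t_1,t_2)$.
\\ \\
Let $t_0\in(-1,0]$ be the first zero of $\eta$ after $-1$. The sum $\sigma=\xi+\eta$ satisfies
$$\ddot\sigma=a\sigma+(b-a)\eta.$$
It vanishes at $-1$, is positive immediately afterwards, and on $(-1,t_0)$ it is convex as long as it is positive. It therefore has no zero in $(-1,t_0]$. Hence $t_0<0$ and $\delta(t_0)=\sigma(t_0)>0$.

At a point of $(-1,t_0)$ where $\eta$ is maximal we have $k\delta=\ddot\eta-b\eta<0$. Let $(t_1,t_2)$ be the component of $\{\delta<0\}$ containing this point. Because $\delta(-1)=0$ and $\delta(t_0)>0$, it has the required properties.
\\ \\
\textbf{Step\,3: } No such interval exists.
\\ \\
On $(t_1,t_2)$ the positive function $u=-\delta$ satisfies
$$\ddot u+2ku=au+(b-a)\eta>0.$$
We multiply by $u$ and integrate by parts. The boundary terms vanish, even for $t_1=-1$, where $u\in H^1$ and $u\dot u=O(|t+1|^{1/3})$ by Lemma~\ref{coll}. We obtain
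\begin{equation}\label{wrong}
\int_{t_1}^{t_2}\dot u^2dt<\int_{t_1}^{t_2}2ku^2dt.
\end{equation}
On the other hand $\delta(t_2)=0$ says that $d(t_2)=d(-t_2)$. Since $t_2<0$ and $d$ is strictly convex,
$$\dot d(t_2)<0,\qquad \dot{\tilde d}(t_2)=-\dot d(-t_2)<0.$$
By (\ref{convex}), Lemma~\ref{hardy} applies to both $d$ and $\tilde d$, with time running backwards from $t_2$ to $t_1$. The average of the two resulting inequalities, together with (\ref{coeff}), contradicts (\ref{wrong}). \hfill $\square$
\\ \\
From now on we consider solutions on $[0,1]$, where they satisfy
\begin{equation}\label{bc}
\dot q_1(0)=\dot q_2(0)=\dot q_1(1)=q_2(1)=0.
\end{equation}
Mean values and integrals without limits are taken over $[0,1]$. On this interval $q_2$ decreases and $d$ increases. The next lemma is a weak form of \cite[Lemma 2.1]{f2}, see also \cite{bct1}.

\begin{lemma}\label{mono}
We have $\dot q_1\ge0$ on $[0,1]$. In particular $\ddot q_1(0)\ge0$.
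\end{lemma}
\textbf{Proof: } The function $p=\dot q_1$ vanishes at both ends and satisfies $\ddot p=2Zp/q_1^3-2\mu\dot d/d^3$. At a negative minimum of $p$ the right hand side would be negative, which is impossible. \hfill $\square$
\\ \\
The following estimate improves \cite[Lemma 2.4]{f2}, which gives no information at $r=0$.

\begin{lemma}\label{means}
For every $r\in[0,1]$ we have $\overline q_1\le\sqrt Z\,\Delta$.
\end{lemma}
\textbf{Proof: } We multiply the equation for $q_1$ by $q_1^2$ and integrate. This gives
$$\int q_1^2f=Z-2\int q_1\dot q_1^2\le Z.$$
Both $q_2$ and $1/d$ decrease, so the integral inequalities of Chebyshev and Jensen yield
$$\int\frac{q_1}d=1+\int\frac{q_2}d\ge1+\overline q_2\int\frac1d\ge1+\frac{\overline q_2}\Delta=\frac{\overline q_1}\Delta.$$
By the Cauchy-Schwarz inequality we conclude that
$$Z\ge\frac r{\Delta^2}\int q_1^2+\mu\int\frac{q_1^2}{d^2}\ge\frac{\overline q_1^2}{\Delta^2},$$
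which is the claim. \hfill $\square$
\\ \\
We can now locate the solutions for Helium.

\begin{prop}\label{bounds}
For $Z=2$ and $r\in[0,1]$ every solution satisfies the inequalities of Theorem~\ref{main}\,(iii), as well as $\overline q_2>0.88$ and $\int f<\frac14$.
\end{prop}
\textbf{Proof: } We compare the inner electron with the free fall $q_0$, given by
$$q_0=\rho\cos^2\vartheta,\qquad t=\frac{2\vartheta+\sin2\vartheta}\pi,\qquad |\vartheta|\le\frac\pi2,\qquad \rho^3=\frac{16}{\pi^2}.$$
Here $1.174<\rho<1.175$. One checks that $\ddot q_0=-2/q_0^2$, $q_0(\pm1)=0$ and $\overline q_0=\frac34\rho$, compare \cite[Appendix A]{f2}. At a negative minimum of $q_2-q_0$ in $(-1,1)$ the second derivative $2/q_0^2-2/q_2^2-f$ would be negative. Therefore $q_2\ge q_0$, and with Lemma~\ref{means} we get
\begin{equation}\label{lower}
\overline q_2>0.88,\qquad \Delta\ge(1+\sqrt2)\,\overline q_2>2.12,\qquad \overline q_1>3.
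\end{equation}

Put $x=q_1(0)>\rho>1$. By Lemma~\ref{mono} we have $\ddot q_1\ge-2/x^2$. Since $\dot q_1(1)=0$ this gives $\dot q_1(t)\le2(1-t)/x^2$, so that
$$3<\overline q_1\le q_1(1)\le x+x^{-2}.$$
Starting from $x>1$ we obtain successively $x>2$, $x>2.75$ and $x>2.86$. In particular $x^2>8$, and hence
\begin{equation}\label{osc}
q_1(1)-q_1(0)<\frac18,\qquad \int f=\int\frac2{q_1^2}<\frac14.
\end{equation}

A function $u$ with $\dot u(0)=0$ satisfies
$$u(1)-u(0)=\int(1-t)\,\ddot u,\qquad \overline u-u(0)=\frac12\int(1-t)^2\,\ddot u.$$
From $q_2\ge q_0$ we have $-\ddot q_2\le-\ddot q_0+f$ and $\ddot d\le-\ddot q_0+2f$. Together with (\ref{osc}) this gives
$$q_2(0)\le\rho+\frac14<1.425,\qquad \Delta-d(0)\le\frac\rho4+\frac14<0.55.$$
By (\ref{lower}) it follows that $d\ge d(0)>1.57$.

Finally $\ddot q_1(0)\ge0$ implies $2/x^2\le f(0)\le1/d(0)^2$, that is, $\sqrt2\,(x-q_2(0))\le x$. Thus $x\le(2+\sqrt2)\,q_2(0)<4.87$, and $q_1<5$ follows from (\ref{osc}). \hfill $\square$
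\\ \\
We return to two solutions $q$ and $\tilde q$, which may coincide. On the space
$$\mathcal V=\big\{(\xi,\eta)\in H^1([0,1],\mathbb R^2):\eta(1)=0\big\}$$
we consider the quadratic form
$$Q(\xi,\eta)=\int\big(\dot\xi^2+\dot\eta^2+a\xi^2+b\eta^2-k\delta^2\big)-c\overline\delta^2.$$
By Lemma~\ref{coll} we have $b=O((1-t)^{-2})$, so $Q$ is continuous by the classical Hardy inequality. If $(\xi,\eta)\in\mathcal V$ solves (\ref{lin}) with
\begin{equation}\label{linbc}
\dot\xi(0)=\dot\eta(0)=\dot\xi(1)=0,
\end{equation}
then it lies in the kernel of $Q$. To see this, integrate by parts against elements of $\mathcal V$ whose second component vanishes near $t=1$, and note that these are dense.

\begin{prop}\label{form}
Assume that $Z=2$ or $r=0$. Then $Q$ is positive definite on the hyperplane $\mathcal V_0=\{\delta(0)=0\}$ and negative on the constant pair $(1,0)$. It has index one and trivial kernel.
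\end{prop}
\textbf{Proof: } We treat the three assertions in turn.
\\ \\
\textbf{Step\,1: } The form is positive definite on $\mathcal V_0$.
\\ \\
Since $\dot\xi^2+\dot\eta^2\ge\frac12\dot\delta^2$ and $a,b>0$, it suffices to show that $\delta(0)=0$ implies
$$\int k\delta^2+c\overline\delta^2\le\frac12\int\dot\delta^2.$$
For $r=0$ we have $c=0$, and this follows from (\ref{coeff}) and Lemma~\ref{hardy} applied to $d$ and $\tilde d$. For $Z=2$ Proposition~\ref{bounds} gives $k\le\frac{16}{27}\mu$ and $c\le\frac{16}{27}r$. The left hand side is then at most $\int\delta^2$, and the claim follows from $\delta(t)^2\le t\int\dot\delta^2$.
\\ \\
\textbf{Step\,2: } We have $Q(1,0)<0$.
\\ \\
We divide the equation for $q_1$ by $\tilde q_1$ and integrate by parts. By Lemma~\ref{mono},
$$\int\frac Z{q_1^2\tilde q_1}=\int\frac f{\tilde q_1}-\int\frac{\dot q_1\dot{\tilde q}_1}{\tilde q_1^2}\le\int\frac\mu{d^2\tilde q_1}+\int\frac r{\Delta^2\tilde q_1}.$$
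On $[0,1)$ we have $\tilde q_1>\tilde d$. If $r>0$, then $Z=2$, and Proposition~\ref{bounds} gives $\tilde q_1>\tilde\Delta+0.88-\frac18>\tilde\Delta$. Hence
$$\int\frac Z{q_1^2\tilde q_1}<\int\frac\mu{d^2\tilde d}+\frac r{\Delta^2\tilde\Delta}.$$
Adding the same inequality with $q$ and $\tilde q$ exchanged we get $\int a<\int k+c$, as claimed.
\\ \\
\textbf{Step\,3: } The index is one and the kernel is trivial.
\\ \\
The first statement follows from Steps 1 and 2. Let $v$ lie in the kernel and write $v=v_0+\lambda(1,0)$ with $v_0\in\mathcal V_0$. Then $Q(v_0)=\lambda^2Q(1,0)$. By Steps 1 and 2 this forces $v_0=0$ and $\lambda=0$. \hfill $\square$
\\ \\
It remains to produce solutions. Their existence is known from \cite{cfv1,zhao,bct1}. We include a short argument, which also gives the dependence on $r$. The idea of shooting is taken from \cite{zhao}.

\begin{prop}\label{exist}
For $r=0$ and every $Z>1$ there is a solution. For $Z=2$ the moduli space is compact, and its projection to $r\in[0,1]$ is a surjective local homeomorphism.
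\end{prop}
\textbf{Proof: } Let $x>y>0$ and $g,\mu\ge0$, and consider the solution of (\ref{ode}) which starts at rest at $(x,y)$. Along it $q_1\ge d\ge x-y$ and $\ddot q_2\le-Z/y^2$. So it exists until $q_2$ vanishes at a time $T\le\sqrt{2y^3/Z}$, and Lemma~\ref{coll} applies there.
\\ \\
\textbf{Step\,1: } The case $r=0$.
\\ \\
Take $g=0$, $\mu=1$, $y=1$ and $x=1+\epsilon$. Then $T<2$. For large $\epsilon$ we have $q_1/d\le1+1/\epsilon<\sqrt Z$, hence $\ddot q_1<0$ and $P<0$.

Now let $\epsilon$ be small. As long as $d\le2\epsilon$ we have $\ddot q_1\ge(2\epsilon)^{-2}-Z>0$, so $q_1$ increases and $q_2\ge\frac12$. Thus $d$ reaches $2\epsilon$ before the collision. At that moment $\dot d\ge\sqrt{2/\epsilon}$ by (\ref{convex}), and $\dot q_1+\dot q_2\ge-10Z$ because $\ddot q_1+\ddot q_2\ge-5Z$ until then. Hence $\dot q_1\ge(2\epsilon)^{-1/2}-5Z$ at that moment. Afterwards $\ddot q_1\ge-Z$ as long as $\dot q_1>0$, so that $P\ge(2\epsilon)^{-1/2}-7Z>0$.

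By continuity $P=0$ for some $\epsilon$. Then $T^{-2/3}q(Tt)$ solves (\ref{ode}) and (\ref{bc}), and its even extension solves (\ref{modul}).
\\ \\
\textbf{Step\,2: } The case $Z=2$.
\\ \\
With $\mu=1-r$, the moduli space is identified with the zero set of
$$\Psi(x,y,g,r)=\bigg(T-1,\;P,\;g-r\Big(\int_0^Td\,dt\Big)^{-2}\bigg).$$
By Lemma~\ref{coll} and its proof $\Psi$ is analytic, and the identification is a homeomorphism for the $C^0$-topology. The zero set is compact by Proposition~\ref{bounds}.

Suppose that at a zero the differential of $\Psi$ annihilates $(x',y',g',0)$, and let $J=(\xi,\eta)$ be the corresponding variation of the solution. Then $T'=P'=0$ and $g'=-2r\overline\delta/\Delta^3$. So $J$ solves (\ref{lin}) for $\tilde q=q$, and by (\ref{asym}) it lies in $\mathcal V$ and satisfies (\ref{linbc}). Proposition~\ref{form} gives $J=0$, and hence $x'=y'=g'=0$.

By the implicit function theorem the projection is a local homeomorphism. Its image is open and closed in $[0,1]$, and it contains $0$ by Step 1. \hfill $\square$
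\\ \\
\textbf{Proof of Theorem~\ref{main}: } Part (i) is Proposition~\ref{sym}.

Assume that $Z=2$ or $r=0$. A solution exists by Proposition~\ref{exist}. The difference of two solutions lies in $\mathcal V$ by Lemma~\ref{coll} and satisfies (\ref{lin}) and (\ref{linbc}). It vanishes by Proposition~\ref{form}.

Since the solution is even, the form (\ref{hess}) is the orthogonal sum of its restrictions to even and to odd pairs. On even pairs it equals $2Q$ for $\tilde q=q$, which has index one and trivial kernel. An odd pair restricts to an element of $\mathcal V_0$, and its mean value over $[-1,1]$ vanishes. On odd pairs the form is therefore at least $2Q$ and positive definite. This proves (ii).

Part (iii) follows from uniqueness and Propositions~\ref{bounds} and~\ref{exist}. \hfill $\square$

\section{Proof of linear stability}

In this section $Z=2$, $r=0$, and $q$ is the unique solution of (\ref{modul}). The time two map of the regularized problem (\ref{space}) is smooth near the state of the orbit at $t=0$, and the monodromy is its differential. It commutes with the orthogonal maps which fix the ray. Hence it splits into a collinear block and two equal transverse blocks, each of dimension four.
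\\ \\
We start with the collinear block. On the energy level of $q$ we use the collisions as a surface of section. By (\ref{reg}) and (\ref{energy}) it has the coordinates $(X,P)$. Let $M$ be the differential of the return map at $q$. As in the theory of Hill's equation with even coefficient \cite{mw}, we compute $M$ from an even and an odd solution of the linearized equation. This equation is (\ref{lin}) with $c=0$, $a=4/q_1^3$, $b=4/q_2^3$ and $k=2/d^3$. Since $q_2<\frac32<d$, we have
\begin{equation}\label{small}
k<1,\qquad k<b,\qquad E=-\frac2{q_1(0)}-\frac2{q_2(0)}+\frac1{d(0)}<0.
\end{equation}
Below, collision data refer to the collision near $t=1$.

\begin{lemma}\label{odd}
There are numbers $B,D$ with $BD>0$ and $M(-B,D)=(B,D)$.
\end{lemma}
\textbf{Proof: } For $v\in\mathbb R^2$ consider the solutions with $q^\varepsilon(0)=q(0)$ and $\dot q^\varepsilon(0)=\varepsilon v$. They satisfy $E'=0$ and $q^\varepsilon(-t)=q^{-\varepsilon}(t)$. So $M(-B,D)=(B,D)$ holds for $(B,D)=(X',P')$.

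Since $T'$ is linear in $v$, we can choose $v\ne0$ with $T'=0$. Then $J=q'$ is a nonzero element of $\mathcal V_0$ with $J(0)=0$. Integration by parts and (\ref{asym}) give $Q(J)=BD$, which is positive by Proposition~\ref{form}. \hfill $\square$

\begin{lemma}\label{even}
Let $q^\varepsilon$ start at rest at $q(0)+\varepsilon J_0$, where $J_0=(-\ddot q_2(0),\ddot q_1(0))$, and put $(A,C)=(X',P')$. Then $E'=0$, $A>0>C$ and $M(A,-C)=(A,C)$.
\end{lemma}
\textbf{Proof: } We have $E'=-\langle\ddot q(0),J_0\rangle=0$, and every $q^\varepsilon$ is even in $t$. This gives the formula for $M$. The variation $J=(\xi,\eta)$ satisfies
$$\ddot\xi=(a-k)\xi+k\eta,\qquad \ddot\eta=(b-k)\eta+k\xi,$$
with $\dot J(0)=0$, $\xi(0)>0$ and, by Lemma~\ref{mono}, $\eta(0)\ge0$. As long as $\xi>0$, the second equation and (\ref{small}) show that $\eta$ is strictly increasing. The first equation then gives $\ddot\xi\ge-\xi$. So $\dot\xi\cos t+\xi\sin t\ge0$, which means that $\xi/\cos t$ does not decrease. It follows that $\xi\ge\xi(0)\cos1>0$ on all of $[0,1)$, and that $\eta$ is strictly increasing there.

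Now we use (\ref{asym}). From $\dot q_1(1)=0$ we get $A=\lim_{t\to1}\xi(t)>0$. From $\eta+T'\dot q_2\to0$ and $\dot q_2<0$ we get $T'>0$.

To find the sign of $C$ we use scaling. The solutions $\lambda^2q(1+\lambda^{-3}(t-1))$ collide at time $1$, with the outer electron at rest at $\lambda^2X$. Their derivative at $\lambda=1$ is $K=2q+3(1-t)\dot q$. Both $K$ and $\hat J=J+T'\dot q$ solve the linearized equation, so the Wronskian
$$\langle K,\dot{\hat J}\rangle-\langle\dot K,\hat J\rangle$$
is constant. At $t=0$ it equals $2T'\langle q(0),\ddot q(0)\rangle-3\langle\ddot q(0),J_0\rangle=2T'E$. By (\ref{asym}), applied to both families, it tends to $2XC$ as $t\to1$. Hence $C=T'E/X<0$. \hfill $\square$

\begin{prop}\label{axial}
The matrix $M$ is conjugate to a rotation by an angle in $(0,\pi)$.
\end{prop}
\textbf{Proof: } By the two lemmas, $AD$ and $BC$ are nonzero and of opposite sign, and
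$$M\begin{pmatrix}A&-B\\-C&D\end{pmatrix}=\begin{pmatrix}A&B\\C&D\end{pmatrix}.$$
Therefore $\det M=1$ and $\mathrm{tr}\,M=2(AD+BC)/(AD-BC)\in(-2,2)$. \hfill $\square$
\\ \\
A transverse block can be computed in a plane containing the ray. The transverse displacements $u_1,u_2$ of the electrons satisfy
$$\ddot u_1=-\frac{2u_1}{q_1^3}+\frac{u_1-u_2}{d^3},\qquad \ddot u_2=-\frac{2u_2}{q_2^3}-\frac{u_1-u_2}{d^3}.$$
In terms of the angles $\theta_i=u_i/q_i$ and the angular momenta $\ell_i=q_i^2\dot\theta_i$ this becomes
\begin{equation}\label{ang}
\dot\ell_1=-\dot\ell_2=m(\theta_1-\theta_2),\qquad m=\frac{q_1q_2}{d^3}.
\end{equation}
The two trivial multipliers are removed by restricting to $\ell_1+\ell_2=0$ and dividing by the rigid rotation $\theta_1=\theta_2=1$. On the quotient we use the coordinates
$$\ell=\ell_1,\qquad \phi=\theta_1-\theta_2-s\ell,\qquad\text{where}\quad s=-\tfrac12(\dot q_1+\dot q_2).$$

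\begin{lemma}\label{trans}
The functions $\phi$ and $\ell$ are continuous across the collision and satisfy
\begin{equation}\label{canon}
\dot\phi=-ms\,(\phi+s\ell),\qquad \dot\ell=m\,(\phi+s\ell).
\end{equation}
The coefficients $m$, $ms$ and $ms^2$ are bounded.
\end{lemma}
\textbf{Proof: } We have $\dot s=q_1^{-2}+q_2^{-2}$, hence $\dot\theta_1-\dot\theta_2=\dot s\ell$ and $\dot\phi=-s\dot\ell$. With (\ref{ang}) this gives (\ref{canon}). Boundedness follows from Lemma~\ref{coll}.

For continuity we identify the plane with $\mathbb C$ and use the Levi-Civita variables $\mathbf q_2=\zeta^2$, $dt=|\zeta|^2d\tau$ and the Kepler energy $h$, in which the flow is smooth \cite{ss}. The angular momentum and the Runge-Lenz vector of the inner electron are the smooth functions $2\,\mathrm{Im}(\overline\zeta\zeta_\tau)$ and $h\zeta^2-2\zeta_\tau^2$, where the bar is complex conjugation.

Consider this angular momentum, the transverse component of the Runge-Lenz vector, and the transverse position and velocity of the outer electron. All four vanish along our orbit. Their variations at fixed $t$ thus agree with their variations at fixed $\tau$, and so they are continuous. These variations are $\ell_2$, $-2\theta_2-\dot q_2\ell_2$, $u_1$ and $\dot u_1$. The claim follows, because
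$$\phi=\big(\theta_1+\tfrac12\dot q_1\ell_1\big)-\big(\theta_2+\tfrac12\dot q_2\ell_2\big)$$
when $\ell_1+\ell_2=0$. \hfill $\square$
\\ \\
We finish with an argument in the spirit of Lyapunov's stability criterion for Hill's equation \cite{mw}.

\begin{prop}\label{transverse}
The monodromy of (\ref{canon}) over one period is conjugate to a rotation by an angle in $(0,\pi)$.
\end{prop}
\textbf{Proof: } The system is traceless, so the monodromy has determinant one. It suffices to show that it has no real eigenvector. Write a nonzero solution as $(\phi,\ell)=R(\cos\gamma,2\sin\gamma)$. Then
$$0\le\dot\gamma=\frac m2(\cos\gamma+2s\sin\gamma)^2\le\frac m2(1+4s^2).$$
If $\gamma$ were constant, then $\phi+s\ell$ and its derivative $\dot s\ell$ would vanish, and the solution would be zero. Hence $\gamma(1)>\gamma(-1)$.

On $[0,1)$ we have $0\le2s\le|\dot q_2|$, because $s(0)=0$, $\dot s>0$ and $\dot q_1\ge0$. From $q_2<\frac32<d$ we get $m\le2q_2/d^2\le\frac89q_2$. The function $q_2^2\dot q_2$ vanishes at both ends of $[0,1]$ and has the derivative $2q_2\dot q_2^2-2-fq_2^2$. With Proposition~\ref{bounds} this gives
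$$\int q_2\dot q_2^2=1+\frac12\int fq_2^2<\frac{41}{32}.$$
Since $m$ and $s^2$ are even, we conclude that
$$0<\gamma(1)-\gamma(-1)\le\frac89\int\big(q_2+q_2\dot q_2^2\big)<\frac89\Big(\frac32+\frac{41}{32}\Big)=\frac{89}{36}<\pi.$$
So no line is mapped to itself. \hfill $\square$
\\ \\
\textbf{Proof of Theorem~\ref{stable}: } After the trivial multipliers are removed, the monodromy is conjugate to the direct sum of $M$ and two copies of the monodromy of (\ref{canon}). The theorem follows from Propositions~\ref{axial} and~\ref{transverse}. \hfill $\square$

\appendix

\section{Orbits with several collisions}\label{several}

The two theorems do not depend on this appendix. It shows that uniqueness fails once more than one collision per period is allowed.

\begin{prop}
Let $Z=2$ and $r=0$. For every negative energy and every $N\in\mathbb N$, the system (\ref{ode}), continued through collisions by (\ref{reg}), has a periodic orbit of this energy with more than $N$ collisions in its minimal period.
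\end{prop}
\textbf{Proof: } By scaling it suffices to find such an orbit for some negative energy. Let $q$ be the solution of (\ref{modul}) and write $q(0)=(x_*,y_*)$. For $x\ge x_*$ let $p=(p_1,p_2)$ be the solution which starts at rest at $(x,y_*)$.
\\ \\
\textbf{Step\,1: } The velocity $P_n(x)$ of the outer electron at the $n$-th collision is defined and smooth in $x$. It is negative for large $x$.
\\ \\
Since $y_*<\frac32<x-y_*$, the energy of $p$ is less than $-\frac23$. It is also larger than $-4/p_2$. Hence $p_2<6$ and $\ddot p_2<-\frac1{18}$, and an arc without collision lasts less than $30$ units of time. On such an arc $d=p_1-p_2$ is convex, and by (\ref{convex}) the quantity $\frac12\dot d^2+2/d$ decreases as long as $\dot d<0$. So $d$ stays away from zero in forward time, and each arc ends in a collision to which Lemma~\ref{coll} applies. This proves the first claim.

As long as $p_1\ge21$ we have $p_1/d<\frac75<\sqrt2$ and therefore $-1<\ddot p_1<0$. For $x>21+\frac12(30n)^2$ this holds up to the $n$-th collision, so that $P_n(x)<0$.
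\\ \\
\textbf{Step\,2: } There are a positive multiple $n$ of $N!$ and an $x>x_*$ with $P_n(x)=0$.
\\ \\
We have $P_n(x_*)=0$. With $J_0$ as in Lemma~\ref{even} and $E$ the energy of $q$, we have $\det(J_0,q(0))=-E>0$. Therefore
$$(1,0)=\lambda J_0+\nu q(0),\qquad \lambda=-y_*/E>0,$$
for some $\nu\in\mathbb R$. Moving the initial point in the direction $q(0)$ only rescales the orbit and keeps $P_n=0$. Hence the derivative of $P_n$ at $x_*$ is $\lambda$ times the second component of $M^n(A,-C)$.

By Proposition~\ref{axial} there are positive multiples $n$ of $N!$ for which $M^n$ is arbitrarily close to the identity. Since $-C>0$, the derivative is positive for such an $n$. By Step 1 the function $P_n$ then has a zero $x>x_*$.
\\ \\
\textbf{Step\,3: } The corresponding solution has the required property.
\\ \\
It is invariant under time reversal about $t=0$ and, by Lemma~\ref{coll}, about its $n$-th collision. So it has a period containing $2n-1$ collisions. The number of collisions in its minimal period divides $2n-1$, which is prime to $N!$. This number is therefore one or larger than $N$.

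If it were one, Theorem~\ref{main} would show that $p$ is a rescaled time shift of $q$. The orbit $q$ is at rest only at $(x_*,y_*)$, so we would get $x/y_*=x_*/y_*$. This contradicts $x>x_*$. \hfill $\square$

\end{document}
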